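\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notations}[definition]{Notations}
\newtheorem{remark}[definition]{Remark}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\theenumi)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
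\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\bar\otimes}}
\newcommand{\wS}{\widehat S}

\begin{document}

\begin{center}
{\large\bf MONOIDAL EQUIVALENCE AND BIVARIANT $K$-THEORY\\ WITHOUT REGULARITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\footnotesize
\centerline{\bf Abstract}
\bigskip
Baaj and Crespo proved that two monoidally equivalent regular locally compact quantum groups have equivalent categories of continuous actions on C*-algebras, and equivalent Kasparov categories. We remove the regularity hypothesis. For arbitrary monoidally equivalent $G_1$ and $G_2$, induction is an equivalence between the categories of weak actions in the sense of Roy and Woronowicz. It also gives an equivalence between the full subcategories of $KK^{G_1}$ and $KK^{G_2}$ formed by the dual actions. This subcategory is all of $KK^G$ if and only if $G$ is regular. The corresponding statement for the entire Kasparov categories is false: $G_1=SU(2,1)\times SU(2,1)$ is monoidally equivalent to a quantum group $G_2$ for which there is no equivalence of categories between $KK^{G_1}$ and $KK^{G_2}$.

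\bigskip
{\bf Keywords}: locally compact quantum groups, monoidal equivalence, regularity, bivariant K-theory.
}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Monoidal equivalence was introduced for compact quantum groups by Bichon, De Rijdt and Vaes \cite{BRV}. De Commer \cite{DC1,DC2} extended it to the locally compact quantum groups of \cite{KV}. Its effect on actions and on Kasparov theory has been studied in the following works.

$\bullet$ In the compact case, De Rijdt and Vander Vennet \cite{RV} put the actions of the two groups in bijection, and Voigt \cite{Vo} showed that their Kasparov categories are equivalent.

$\bullet$ For actions on von Neumann algebras, De Commer \cite{DC2} obtained the correspondence in full generality.

$\bullet$ Neshveyev and Tuset \cite{NT} studied the deformation of C*-algebras by dual $2$-cocycles. Their main results assume a regularity condition on the cocycle.

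$\bullet$ Baaj and Crespo \cite{BC} proved that if $G_1$ and $G_2$ are monoidally equivalent and \emph{both regular}, then an induction procedure identifies their continuous actions on C*-algebras, and $KK^{G_1}$ is equivalent to $KK^{G_2}$. Crespo \cite{C1,C2} developed the underlying groupoid theory and gave a second proof, under the same hypothesis.

Regularity is not preserved by monoidal equivalence. A first counterexample is due to De Commer (see \cite[\S2.5]{BC}). By \cite{BGNT}, even the classical $ax+b$ group has a cocycle twist which is a non-regular bicrossed product. Without regularity, weak and strong continuity of actions differ and Takesaki--Takai duality fails \cite{BSV}, so the proofs of \cite{BC} do not apply.

Let $G_1$ and $G_2$ be \emph{arbitrary} monoidally equivalent locally compact quantum groups, which we take second countable. Write $KK^G_{\rm d}$ for the full subcategory of $KK^G$ whose objects are isomorphic to a dual action $B\rtimes\widehat G$. Write $\D A$ for the double crossed product $A\rtimes G\rtimes\widehat G$. We prove the following.

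- Induction is an equivalence between the categories of weak actions \cite{RW} of $G_1$ and of $G_2$ (Theorem \ref{thA}).

- Induction gives an equivalence $KK^{G_1}_{\rm d}\simeq KK^{G_2}_{\rm d}$. For all separable weak $G_1$-algebras $A$ and $B$ it gives isomorphisms
$$KK^{G_1}(\D A,\D B)\simeq KK^{G_2}(\D\Ind A,\D\Ind B),$$
compatible with Kasparov products (Theorem \ref{thB}).

- One has $KK^G_{\rm d}=KK^G$ if and only if $G$ is regular (Theorem \ref{thC}). Hence, if $G_1$ is regular, $KK^{G_1}$ embeds as a full subcategory of $KK^{G_2}$, and this embedding is an equivalence exactly when $G_2$ is regular (Corollary \ref{corC}).

- There is a quantum group $G_2$, monoidally equivalent to $G_1=SU(2,1)\times SU(2,1)$, such that $KK^{G_1}$ and $KK^{G_2}$ are not equivalent, even as abstract categories (Theorem \ref{thD}).

For a regular quantum group, weak actions are continuous and $\D A$ is Morita equivalent to $A$. So the first two statements extend the theorems of \cite{BC} to all quantum groups. The last one shows that the Kasparov category itself is not a monoidal invariant.

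Several tools come from earlier work. Passing to spaces of slices is the technique of \cite[\S5]{BSV}. Proposition \ref{landstad} adapts the Landstad theory of Vaes \cite{Va} and of Roy and Woronowicz \cite{RW} to Galois objects. Replacing the operator of a Kasparov cycle by an invariant one is a device from \cite{BS1,Me}, also used in \cite{BC}. The Galois object of the $ax+b$ group from which our example is induced is that of \cite{BGNT}.

The paper is arranged as follows:

- Section 1 collects the facts that we quote;

- Section 2 treats the induction of weak actions;

- Section 3 isolates a class of actions for which strong continuity and Takesaki--Takai duality survive without regularity;

- Section 4 constructs the equivalence in $KK$-theory;

- Section 5 contains the characterisation of regularity and the counterexample;

- the appendix contains a computation in the $KK$-theory of a compact group.

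\section{Reminders and notations}

\subsection{Preliminary notations}

We write $[Y]$ for the norm closed linear span of $Y$. For spaces of operators, $Y\ot Z$ is the norm closed span of the elementary tensors, and $\vot$ is the von Neumann tensor product. A vector $\xi\in H$ is also viewed as an operator $\C\to H$, with adjoint $\xi^*$. The letter $\omega$ always denotes a normal functional. If a C*-algebra $S$ acts nondegenerately on $H$, then $B(H)_*=[S\,B(H)_*]=[B(H)_*\,S]$; we use this without comment. The indices $i,j,k,l$ range over $\{1,2\}$.

\subsection{The colinking groupoid}

Fix a colinking groupoid $\cG$ between $G_1$ and $G_2$. We use the notations of \cite[\S\S2.3--2.4]{BC}, where the following facts can be found. None of them requires regularity.

There are von Neumann algebras $M_{ij}\subset B(H_{ij})$ with weakly dense C*-subalgebras $S_{ij}$. There are injective normal unital $*$-homomorphisms $\delta_{ij}^k:M_{ij}\to M_{ik}\vot M_{kj}$ such that $(\delta_{ik}^l\ot\id)\delta_{ij}^k=(\id\ot\delta_{lj}^k)\delta_{ij}^l$. One has $G_j=(M_{jj},\delta_{jj}^j)$, the actions $\delta_{ij}^i$ and $\delta_{ij}^j$ are ergodic, and
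\begin{equation}\label{canc}
[\delta_{ij}^k(S_{ij})(1\ot S_{kj})]=S_{ik}\ot S_{kj}=[\delta_{ij}^k(S_{ij})(S_{ik}\ot1)].
\end{equation}
The unitaries $V_{kj}^i:H_{ij}\ot H_{kj}\to H_{ik}\ot H_{kj}$ and $W_{ik}^j:H_{ik}\ot H_{kj}\to H_{ik}\ot H_{ij}$ satisfy
\begin{gather}
\delta_{ij}^k(x)=V_{kj}^i(x\ot1)(V_{kj}^i)^*=(W_{ik}^j)^*(1\ot x)W_{ik}^j,\label{impl}\\
(\id\ot\delta_{lj}^k)(V_{lj}^i)=(V_{lk}^i)_{12}(V_{kj}^i)_{13},\qquad
(\delta_{ij}^j\ot\id)(W_{ij}^j)=(W_{ij}^j)_{13}(W_{jj}^j)_{23},\label{pent}\\
(V_{kl}^i)_{23}(W_{ij}^l)_{12}=(W_{ij}^k)_{12}(V_{kl}^j)_{23}.\label{comm}
\end{gather}
The spaces $E_{kj}^i=[(\id\ot\omega)(V_{kj}^i)]\subset B(H_{ij},H_{ik})$ satisfy $(E_{kj}^i)^*=E_{jk}^i$ and $[E_{kj}^iH_{ij}]=H_{ik}$. Moreover
\begin{equation}\label{mult}
\begin{gathered}
V_{kj}^i(E_{jl}^i\ot H_{kj})=E_{kl}^i\ot H_{kj},\qquad V_{kj}^i(H_{ij}\ot S_{kj})=H_{ik}\ot S_{kj},\\
W_{ik}^j(S_{ik}\ot H_{kj})=S_{ik}\ot H_{ij},\qquad [(\id\ot\omega)(W_{ik}^j)]=S_{ik}.
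\end{gathered}
\end{equation}
For the last equality, note that the slices of $W_{ik}^1$ and $W_{ik}^2$ together span $S_{ik}$, and that both families have the same closed span by (\ref{comm}).

For a single quantum group $G=G_j$ we drop the indices and put $\wS=E_{jj}^j$. With $U=\widehat JJ$, one has $W=\Sigma(U\ot1)V(U^*\ot1)\Sigma$. Put $R={\rm Ad}\,U$ on $S$ and $\lambda={\rm Ad}\,U$ on $\wS$. Then $R(S)$ commutes with $M$, and
\begin{equation}\label{CW}
\cC(W):=[(\zeta^*\ot1)W(1\ot\xi)\mid\xi,\zeta\in H]=[R(S)\wS]
\end{equation}
is a C*-algebra acting irreducibly on $H$ (\cite{BSV}, \cite[\S2.3]{BC}). The group $G$ is \emph{regular} if $\cC(W)=\cK(H)$. By irreducibility, the inclusion $\cC(W)\subset\cK(H)$ suffices.

\subsection{Continuous actions and equivariant bimodules}

A \emph{$G$-algebra} is a C*-algebra $A$ with an injective coaction $\delta:A\to M(A\ot S)$ such that $[\delta(A)(1\ot S)]=A\ot S$. Two $G$-algebras are \emph{stably isomorphic} if they become equivariantly isomorphic after tensoring with compact operators carrying the trivial action.

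We use the equivariant $KK$-theory of Baaj and Skandalis \cite{BS1}, which needs no regularity (see also \cite[\S1]{Ve}). An equivariant Hilbert module $\cE$ over a $G$-algebra $B$ has a coaction with
\begin{equation}\label{mod}
[\delta(\cE)(1\ot S)]=\cE\ot S,\qquad (1\ot S)\delta(\cE)\subset\cE\ot S.
\end{equation}
The linking algebra $\cK(\cE\oplus B)$ then carries an injective nondegenerate coaction. In \cite{BC} this coaction is also required to be continuous. The reader may adopt either convention: they agree on the modules used in Section 4 (Lemma \ref{link}), and the negative results of Section 5 only use (\ref{mod}).

A cycle $(\cE,\phi,F)$ is a Kasparov $(A,B)$-bimodule with $\cE$ and $\phi$ equivariant, such that $(\phi(A)\ot S)(\delta(F)-F\ot1)\subset\cK(\cE)\ot S$. The category $KK^G$ has the separable $G$-algebras as objects. Its composition is the Kasparov product, which is characterised by the usual connection and positivity conditions \cite[\S5]{BS1}. A cycle is \emph{essential} if $\phi$ is nondegenerate. Since $x=1_A\ot_Ax$, every class has an essential representative. Stably isomorphic algebras are isomorphic in $KK^G$.

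\section{Induction of weak actions}

\subsection{Spaces of slices}

\begin{definition}
A \emph{system} is a pair of von Neumann algebras $N_1,N_2$ with injective normal unital $*$-homomorphisms $\delta_j^k:N_j\to N_k\vot M_{kj}$ such that
$$(\delta_k^l\ot\id)\delta_j^k=(\id\ot\delta_{lj}^k)\delta_j^l.$$
The maps $(\id\ot\omega)\delta_j^k:N_j\to N_k$ are the \emph{slice maps}. For $Y\subset N_j$ we put
$$P_kY=[(\id\ot\omega)\delta_j^k(y)\mid y\in Y,\ \omega\in B(H_{kj})_*]\subset N_k.$$
\end{definition}

An action $\alpha$ of $G_i$ on a von Neumann algebra $N$ embeds $N$ equivariantly in the $i$-th member of the system $N_j=N\vot M_{ij}$, $\delta_j^k=\id\ot\delta_{ij}^k$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $P_lP_kY=P_lY$.
\item Let $m\in N_j$ be invariant, that is $\delta_j^j(m)=m\ot1$. Then there are $m_k\in N_k$, with $m_j=m$, such that $\delta_k^l(m_k)=m_l\ot1$ for all $k,l$. The map $m\mapsto m_k$ is a $*$-isomorphism of the fixed point algebras.
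\end{enumerate}
\end{lemma}

\begin{proof}
a) The composite of two slice maps is $(\id\ot(\omega\ot\omega')\delta_{lj}^k)\delta_j^l$. Since $\delta_{lj}^k$ is injective, the functionals $(\omega\ot\omega')\delta_{lj}^k$ span a norm dense subspace of $(M_{lj})_*$.

b) We have $(\id\ot\delta_{kj}^j)\delta_j^k(m)=\delta_j^k(m)\ot1$. By ergodicity, $\delta_j^k(m)=m_k\ot1$ for some $m_k$. Applying $\delta_k^l\ot\id$ gives the rest.
\end{proof}

In the next lemma we write $E_{kl}$ for $1\ot E_{kl}^i$.

\begin{lemma}\label{exch}
Fix $i$. For $Y\subset N_j$,
$$[\delta_k^i(P_kY)E_{kl}]=[E_{kj}\,\delta_j^i(Y)\,E_{jl}]=[E_{kl}\,\delta_l^i(P_lY)].$$
\end{lemma}

\begin{proof}
Let $V=V_{kj}^i$. By (\ref{impl}), $(\delta_k^i\ot\id)\delta_j^k(y)=V_{23}\delta_j^i(y)_{12}V_{23}^*$. So the left hand side is the closed span of the operators
$$(1\ot1\ot\xi^*)\,V_{23}\,\delta_j^i(y)_{12}\,V_{23}^*\,(1\ot e\ot\eta),\qquad y\in Y,\ e\in E_{kl}^i,\ \xi,\eta\in H_{kj}.$$
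By (\ref{mult}), $V^*(E_{kl}^i\ot H_{kj})=E_{jl}^i\ot H_{kj}$. This span is therefore $[E_{kj}\delta_j^i(Y)E_{jl}]$. The second equality follows by taking adjoints.
\end{proof}

The space $P_kY$ need not be an algebra when $Y$ is one. The following identity compensates for this.

\begin{proposition}\label{words}
For $Y_1,\dots,Y_n\subset N_j$, the space $P_i\big((P_kY_1)\cdots(P_kY_n)\big)$ does not depend on $k$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{exch} $n$ times gives
$$\big[\delta_k^i\big((P_kY_1)\cdots(P_kY_n)\big)E_{kl}\big]=\big[E_{kl}\,\delta_l^i\big((P_lY_1)\cdots(P_lY_n)\big)\big].$$
Slice the second leg, and use $[E_{kl}^iH_{il}]=H_{ik}$ on the left and $[(E_{kl}^i)^*H_{ik}]=H_{il}$ on the right.
\end{proof}

\subsection{Equivalence of the weak actions of $G_1$ and $G_2$}

\begin{definition}
Let $\alpha$ be an action of $G$ on a von Neumann algebra $N$. A C*-subalgebra $A\subset N$ is a \emph{weak $G$-algebra} if it equals the C*-algebra generated by $PA=[(\id\ot\omega)\alpha(A)]$. A \emph{morphism} of weak $G$-algebras is a $*$-homomorphism $A\to B$ commuting with the maps $(\id\ot\omega)\alpha$. It is not required to extend to the ambient von Neumann algebras.
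\end{definition}

This is the notion of \cite{RW}, with an ambient von Neumann algebra in place of a faithful presentation. A $G$-algebra $A\subset B(K)$ becomes a weak $G$-algebra through $\delta:A\to B(K)\vot M$. If $G$ is regular, every weak $G$-algebra is a $G$-algebra (\cite[Theorem 2.3]{RW}; see also \cite[\S5]{BSV} and \cite[\S1]{NT}).

\begin{theorem}\label{thA}
Let $A\subset N_j$ be a weak $G_j$-algebra placed in a system, and put $A_k=C^*(P_kA)$.
\begin{enumerate}
\item $A_j=A$ and $P_iA_k=P_iA$ for all $i,k$. In particular $A_k$ is a weak $G_k$-algebra, and $A_i=C^*(P_iA_k)$.
\item Let $B\subset N_j'$ be another one, and $f:A\to B$ a morphism. There is a unique pair of $*$-homomorphisms $f_k:A_k\to B_k$ with $f_j=f$ which commutes with all slice maps.
\item Up to canonical isomorphism, $\Ind A_1:=A_2$ does not depend on the system. The functor $\Ind$ is an equivalence from weak $G_1$-algebras to weak $G_2$-algebras, with quasi-inverse $A_2\mapsto A_1$.
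\end{enumerate}
\end{theorem}

\begin{proof}
a) The space $P_kA$ is self-adjoint, so $A_k$ is the closed span of the powers $(P_kA)^n$, $n\geqslant1$. By Proposition \ref{words}, $P_iA_k=P_iA_j=P_iA$.

b) Uniqueness holds because $P_kA$ generates $A_k$. The graph $\Gamma$ of $f$ is a weak $G_j$-algebra in the direct sum system $N\oplus N'$. The first projection maps $\Gamma_k$ onto $A_k$, and the second maps it into $B_k$.

Suppose $(0,y)\in\Gamma_k$. By a), the elements $(0,(\id\ot\omega)\delta_k^j(y))$ lie in $\Gamma$, so they vanish. Hence $y=0$. Thus $\Gamma_k$ is the graph of a $*$-homomorphism $f_k$. The inclusions $P_i\Gamma_k\subset\Gamma_i$ say that $(f_1,f_2)$ commutes with the slice maps.

c) By uniqueness, $f\mapsto f_k$ respects composition. Applying b) to the identity of $A$, placed in two systems, gives the independence. By a) and b), the two constructions are mutually inverse.
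\end{proof}

When both groups are regular, $\Ind A$ is the induced algebra of \cite[\S4.1]{BC}.

\section{Induction and biduality}

\subsection{Continuous actions of the groupoid}

\begin{definition}
A closed subspace $Z\subset N_j$ of a system is \emph{continuous} if $P_jZ=Z$ and
$$[\delta_j^k(Z)(1\ot S_{kj})]=P_kZ\ot S_{kj}=[(1\ot S_{kj})\delta_j^k(Z)],\qquad k=1,2.$$
A \emph{$\cG$-algebra} is a pair of continuous C*-subalgebras $A_j\subset N_j$ with $P_kA_j=A_k$ for all $j,k$.
\end{definition}

For a $\cG$-algebra, the maps $\delta_j^k:A_j\to M(A_k\ot S_{kj})$ are injective and nondegenerate. They describe a continuous action of $\cG$ in the sense of \cite[\S3.2.3]{BC}. If $A_1\subset B(K)$ is faithful and nondegenerate, the maps $\delta_k^1$ realise $A$ in the system $B(K)\vot M_{1k}$. So we may always assume $M(A_k)\subset N_k$.

\begin{lemma}\label{prod}
If $Z\subset N_j$ is continuous and $Y\subset N_j$ is arbitrary, then $P_k(YZ)=[(P_kY)(P_kZ)]$ and $P_k(ZY)=[(P_kZ)(P_kY)]$.
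\end{lemma}

\begin{proof}
The space $P_k(YZ)$ is spanned by the slices of
$[\delta_j^k(Y)\delta_j^k(Z)(1\ot S_{kj})]=[\delta_j^k(Y)(P_kZ\ot S_{kj})]$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{transp}
Let $A$ and $L$ be $\cG$-algebras.
\begin{enumerate}
\item The map $m\mapsto m_k$ is a $*$-isomorphism from the invariant elements of $M(L_j)$ onto those of $M(L_k)$.
\item For each nondegenerate equivariant $\phi_j:A_j\to M(L_j)$ there is a unique nondegenerate equivariant $\phi_k:A_k\to M(L_k)$ such that $(\phi_1,\phi_2)$ commutes with all slice maps. One has $\phi_k(A_k)=P_k\phi_j(A_j)$. This correspondence is bijective, and it is compatible with composition and with a).
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from Lemma \ref{basic} b), since $[m_kL_k]=P_k(mL_j)$.

For b), apply Theorem \ref{thA} b) to $\phi_j:A_j\to\phi_j(A_j)\subset N_j$. We get $\phi_k:A_k\to N_k$ with image $P_k\phi_j(A_j)$. By Lemma \ref{prod},
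$$[\phi_k(A_k)L_k]=P_k(\phi_j(A_j)L_j)=L_k.$$
Commutation with the slice maps means $(\phi_l\ot\id)\delta_k^l=\delta_k^l\phi_k$ for all $k,l$. This condition is symmetric in the two indices and extends to multipliers, which gives the last assertion.
\end{proof}

\subsection{Based actions}

\begin{definition}
An \emph{$i$-base} of a system is a pair of nondegenerate $*$-homomorphisms $\theta_k:S_{ik}\to N_k$ with $\delta_k^l\theta_k=(\theta_l\ot\id)\delta_{ik}^l$. A $G_j$-algebra $A$ is \emph{$i$-based} if there is a nondegenerate equivariant $\theta:S_{ij}\to M(A)$. It is \emph{based} if it is $i$-based for some $i$.
\end{definition}

A dual action $B\rtimes\widehat{G_j}$ is $j$-based. Let $A\subset B(K)$ carry an injective nondegenerate coaction $\delta$ of $S_{jj}$, and let $\theta$ be as above. Then the system $B(K)\vot M_{jk}$ has the $i$-base
\begin{equation}\label{base}
\theta_k=(\theta\ot\id)\delta_{ik}^j,
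\end{equation}
and $\theta_j$ is $\theta$ followed by the embedding $\delta$ of $M(A)$.

\begin{proposition}\label{landstad}
Let $N$ be a system with an $i$-base, and write $\Theta_k=\theta_k(S_{ik})$. If $Y=[\Theta_jY\Theta_j]\subset N_j$, then each $P_kY$ is continuous, and $P_kY=[\Theta_k(P_kY)\Theta_k]$.
\end{proposition}

\begin{proof}
By (\ref{canc}), $\Theta_j$ is continuous and $P_k\Theta_j=\Theta_k$. So Lemma \ref{prod} gives the last equality. It remains to show that a subspace $Z\subset N_j$ with $Z=P_jZ=[\Theta_jZ\Theta_j]$ is continuous.

Put $X=(\theta_j\ot\id)(W_{ij}^j)$ and $\gamma(y)=X\delta_j^j(y)X^*$ for $y\in N_j$. With $W=W_{jj}^j$ we have
$$(\delta_j^j\ot\id)(X)=X_{13}W_{23},\qquad(\delta_j^j\ot\id)\delta_j^j(y)=W_{23}^*\delta_j^j(y)_{13}W_{23}.$$
Hence
\begin{equation}\label{inv}
(\delta_j^j\ot\id)\gamma(y)=\gamma(y)_{13}.
\end{equation}
So the slices of $\gamma(y)$ are invariant. Put $D=[(\id\ot\omega)\gamma(Z)]$ and $D'=[(\id\ot\omega)\gamma(D)]$.

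By (\ref{mult}), $X^*(\Theta_j\ot H_{ij})=\Theta_j\ot H_{jj}$. Therefore $[\Theta_jD\Theta_j]=[\Theta_j(P_jZ)\Theta_j]=Z$. For $d\in D$ we have $\gamma(d)=X(d\ot1)X^*$, and the slices of $X$ span $\Theta_j$. Thus
$$[D'\Theta_j]=[(1\ot\xi^*)X(ds\ot\eta)\mid d\in D,\ s\in\Theta_j,\ \xi\in H_{ij},\ \eta\in H_{jj}]=[\Theta_jD\Theta_j]=Z.$$
In the same way $[\Theta_jD']=Z$.

Let $D_k'\subset N_k$ correspond to $D'$ under Lemma \ref{basic} b). By (\ref{canc}),
$$[\delta_j^k(Z)(1\ot S_{kj})]=[(D_k'\ot1)\,\delta_j^k(\Theta_j)(1\ot S_{kj})]=[D_k'\Theta_k]\ot S_{kj}.$$
Slicing shows that $[D_k'\Theta_k]=P_kZ$. The other identity follows likewise from $Z=[\Theta_jD']$.
\end{proof}

\begin{corollary}\label{ext}
Let $A$ be an $i$-based $G_j$-algebra. Then $A_k=P_kA$, the pair $(A_1,A_2)$ is a $\cG$-algebra, and each $A_k$ is an $i$-based $G_k$-algebra.
\end{corollary}

\begin{proof}
Use the base (\ref{base}). By Proposition \ref{landstad}, each $P_kA$ is continuous and is a nondegenerate $\Theta_k$-bimodule. By Lemma \ref{prod} it is an algebra.
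\end{proof}

\subsection{The double crossed product}

\begin{notations}
Let $N$ be a system and fix $i$. By (\ref{pent}), the algebras $N_j^i=N_j\vot B(H_{ij})$ form a system for the maps
$$y\ot T\longmapsto(V_{kj}^i)_{23}\,\delta_j^k(y)_{13}\,T_2\,(V_{kj}^i)_{23}^*.$$
This system has the $i$-base $s\mapsto1\ot s$. For a weak $G_j$-algebra $A\subset N_j$ we put
$$\D A=P_j\big(A\ot\cK(H_{jj})\big)\subset N_j^j.$$
We also put $C_{kj}^i=[(1\ot\xi^*)V_{kj}^i(\zeta\ot1)\mid\xi\in H_{kj},\ \zeta\in H_{ij}]\subset B(H_{kj},H_{ik})$. Operators on the second leg will be written without the prefix $1\ot{}$.
\end{notations}

\begin{lemma}\label{form}
For $Y\subset N_j$ we have, in the system $N^i$,
$$P_k\big(Y\ot\cK(H_{ij})\big)=[C_{kj}^i\,\delta_j^k(Y)\,(C_{kj}^i)^*]=P_k\big(P_kY\ot\cK(H_{ik})\big).$$
\end{lemma}

\begin{proof}
The first equality is obtained by applying the slice maps to $y\ot\zeta\zeta'^*$. By (\ref{impl}) and (\ref{pent}),
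$$(V_{kk}^i)_{12}(V_{jk}^k)_{23}^*=(V_{jk}^k)_{23}^*(V_{kj}^i)_{12}(V_{jk}^i)_{13}.$$
Compose on the left with $1\ot\xi^*\ot\eta^*$ and on the right with $\zeta\ot1\ot\eta'$, and take closed spans. The two outer unitaries on the right hand side are absorbed by the vectors. We get $[C_{kk}^iE_{kj}^k]=C_{kj}^i$. With Lemma \ref{exch} this gives
$$[C_{kj}^i\delta_j^k(Y)(C_{kj}^i)^*]=[C_{kk}^i\,\delta_k^k(P_kY)E_{kk}^k\,(C_{kk}^i)^*]=[C_{kk}^i\,\delta_k^k(P_kY)\,(C_{kk}^i)^*].$$
The last space is $P_k(P_kY\ot\cK(H_{ik}))$, by the first equality.
\end{proof}

\begin{proposition}\label{DA}
Let $A$ be a weak $G_j$-algebra. Then $\D A$ is a $j$-based $G_j$-algebra, which does not depend on the ambient von Neumann algebra. If $A$ is a $G_j$-algebra, $\D A$ is the double crossed product $A\rtimes G_j\rtimes\widehat{G_j}$ with its bidual action.
\end{proposition}

\begin{proof}
We drop the indices. By Lemma \ref{exch}, the space $Q=[\wS\delta(A)\wS]$ equals $[\delta(PA)\wS]=[\wS\delta(PA)]$. It is a C*-algebra because $(PA)(PA)\subset A$. By (\ref{CW}), and since $R(S)$ commutes with $M$, we have $[QR(S)]=[R(S)Q]$.

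The formula expressing $W$ through $V$ gives $C_{jj}^j=U^*\cC(W)$. So Lemma \ref{form} yields
$$\D A=U^*[QR(S)]U=\big[(\id\ot R)\delta(PA)\,(1\ot\lambda(\wS)S)\big].$$
This is a C*-algebra. It is continuous and $j$-based by Proposition \ref{landstad}. If $A$ is a $G_j$-algebra, then $PA=A$. The last expression, with the action of $N_j^j$, is then the model of the double crossed product given in \cite[\S3.3.1]{BC}, which is valid without regularity.

Finally, let $\Gamma$ be the graph of an isomorphism between two realisations $A$ and $A'$. The projections of $\D\Gamma$ to $\D A$ and $\D A'$ are onto. They are injective because, by Lemma \ref{form}, all slices of an element of $\D\Gamma$ on the leg $H$ lie in $\Gamma$.
\end{proof}

For based algebras, Takesaki--Takai duality holds whether or not the group is regular.

\begin{proposition}\label{TT}
Let $B$ be an $i$-based $G_j$-algebra. For each $l$, the algebra $B\ot\cK(H_{lj})\subset N_j^l$ is an $l$-based $G_j$-algebra stably isomorphic to $B$. In particular $\D B=B\ot\cK(H_{jj})$.
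\end{proposition}

\begin{proof}
Let $\delta_0(b\ot T)=\delta(b)_{13}T_2$. By (\ref{mult}), $X=(\theta\ot\id)\big((V_{ij}^l)_{21}\big)$ is a unitary of Hilbert modules $B\ot H_{lj}\to B\ot H_{li}$. By (\ref{pent}), $\delta_0(X)=X_{12}(V_{jj}^l)_{23}$. So ${\rm Ad}\,X$ is an equivariant isomorphism of $B\ot\cK(H_{lj})$ onto $(B\ot\cK(H_{li}),\delta_0)$. The latter action is continuous.
\end{proof}

\begin{theorem}\label{IndD}
For every weak $G_1$-algebra $A$, the $G_2$-algebras $\Ind\D A$ and $\D\Ind A$ are stably isomorphic.
\end{theorem}

\begin{proof}
We have $P_2A=P_2A_2$. By Corollary \ref{ext} and Lemma \ref{form},
$$\Ind\D A=P_2\big(A\ot\cK(H_{11})\big)=P_2\big(A_2\ot\cK(H_{12})\big)\subset N_2^1.$$
By (\ref{comm}), $(V_{22}^2)_{23}(W_{21}^2)_{12}=(W_{21}^2)_{12}(V_{22}^1)_{23}$. Let $G_2$ act trivially on $B(H_{21})$. Conjugation by $1\ot W_{21}^2$ is then a $G_2$-equivariant isomorphism
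$$N_2\vot B(H_{21})\vot B(H_{12})\longrightarrow N_2\vot B(H_{21})\vot B(H_{22}).$$
It maps $A_2\ot\cK(H_{21})\ot\cK(H_{12})$ onto $A_2\ot\cK(H_{21})\ot\cK(H_{22})$. Applying $P_2$ to both sides gives $\cK(H_{21})\ot\Ind\D A\simeq\cK(H_{21})\ot\D A_2$.
\end{proof}

\section{Application to equivariant $KK$-theory}

In this section $A$, $B$, $C$ are separable $i$-based $G_j$-algebras, for fixed $i$ and $j$, and $k\neq j$. We use a prime for the passage from $G_j$ to $G_k$. Thus $A'=A_k$, and $m'=m_k$ for an invariant multiplier $m$.

\subsection{Normalised cycles}

\begin{lemma}\label{link}
Let $(\cE,\phi,F)$ be an essential $(A,B)$-cycle. Then $L=\cK(\cE\oplus B)$ is an $i$-based $G_j$-algebra, and $\cE\subset L$ is continuous.
\end{lemma}

\begin{proof}
The map $\theta=\phi\theta_A\oplus\theta_B:S_{ij}\to M(L)$ is nondegenerate and equivariant. Place $L$ in the system with base (\ref{base}). We have $\cE=[\Theta_j\cE\Theta_j]$, and $P_j\cE=\cE$ by (\ref{mod}). By Proposition \ref{landstad}, $\cE$ is continuous. So are $\cE^*$ and $B$, and hence $[\cE\cE^*]$ and $L$.
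\end{proof}

\begin{lemma}\label{flat}
Let $(\cE,\phi,F)$ be an essential $(A,B)$-cycle with $F=F^*$. There is an odd self-adjoint invariant operator $F^\flat$ such that $\phi(a)(F^\flat-F)$ is compact for all $a\in A$.
\end{lemma}

\begin{proof}
Let $X=(\phi\theta_A\ot\id)(W_{ij}^j):\cE\ot H_{jj}\to\cE\ot H_{ij}$, and let $\eta\in H_{ij}$ be a unit vector. Put
$$F^\flat=(1\ot\eta^*)X\delta(F)X^*(1\ot\eta).$$
This operator is odd and self-adjoint, and it is invariant by (\ref{inv}).

By (\ref{mult}), the operator $T=(\phi(a)\ot\eta^*)X$ lies in $\phi(A)\ot H_{jj}^*$, which equals $[(\phi(A)\ot H_{jj}^*)(1\ot S_{jj})]$. The cycle conditions therefore give $T\delta(F)\equiv T(F\ot1)\equiv FT$ modulo compact operators. Multiplying on the right by $X^*(1\ot\eta)$, we get $\phi(a)F^\flat\equiv F\phi(a)\equiv\phi(a)F$.
\end{proof}

Call a cycle \emph{normalised} if it is essential and $F$ is self-adjoint and invariant. Any cycle can be normalised in three steps: take the product with $1_A$, replace $F$ by $(F+F^*)/2$, and apply Lemma \ref{flat}.

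Apply this procedure to a homotopy between two normalised cycles. The modules at the endpoints do not change. The operators there change only by perturbations $T$ with $\phi(A)T$ compact, and the linear paths undoing these are normalised. So $KK^{G_j}(A,B)$ is the set of normalised cycles modulo normalised homotopies.

\subsection{Transport of cycles}

Let $(\cE,\phi,F)$ be normalised, with grading operator $\varepsilon$. By Lemma \ref{link} and Corollary \ref{ext}, $L=\cK(\cE\oplus B)$ is a member of a $\cG$-algebra. Let $p,q\in M(L)$ be the projections onto $\cE$ and $B$, and let $\iota:B\to qLq$ be the identification. Lemma \ref{transp} transports the invariant multipliers $p,q,\varepsilon,F$ and the nondegenerate morphism $\phi\oplus\iota:A\oplus B\to M(L)$. Put
$$\cE'=p'L'q'=P_k\cE.$$

\begin{proposition}\label{cycles}
The triple $(\cE',\phi',F')$ is a normalised $(A',B')$-cycle. This construction induces a group isomorphism $KK^{G_j}(A,B)\to KK^{G_k}(A',B')$.
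\end{proposition}

\begin{proof}
The map $\iota'$ has image $P_k(qLq)=q'L'q'$. It is injective, because $\iota$ is injective and kills the slices of any element of $\ker\iota'$. By Lemma \ref{prod}, $[\cE'\cE'^*]=P_k(\cE\cE^*)=p'L'p'$. So $\cE'$ is a separable equivariant Hilbert $B'$-module with linking algebra $L'$, and $\phi'$ acts nondegenerately on it.

Every slice map $\tau=(\id\ot\omega)\delta_j^k$ satisfies
\begin{equation}\label{rule}
\tau(mxn)=m'\tau(x)n'\quad(m,n\hbox{ invariant}),\qquad\tau\phi=\phi'\tau,\qquad\tau(L)\subset L'.
\end{equation}
Hence $[F',\phi'(\tau(a))]=\tau([F,\phi(a)])$ lies in $p'L'p'=\cK(\cE')$. The elements $\tau(a)$ span a dense subspace of $A'$. The conditions on $(F'^2-1)\phi'(A')$ and on the grading follow in the same way. So we have a normalised cycle.

The correspondences of Lemma \ref{transp} are symmetric in $j$ and $k$. The construction in the opposite direction is therefore inverse to this one, up to isomorphism of cycles. Both preserve direct sums.

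It remains to treat homotopies. We have $(B\ot C[0,1])'=B'\ot C[0,1]$. For a normalised homotopy with linking algebra $L$, evaluation at $t$ is an equivariant surjection $L\to L^t$ which intertwines all the data. By Lemma \ref{transp}, the same is true of $L'\to(L^t)'$. So the fibres of the transported homotopy are the transports of the fibres.
\end{proof}

\begin{proposition}\label{products}
These isomorphisms preserve units and Kasparov products.
\end{proposition}

\begin{proof}
The unit $(A,\id,0)$ goes to $(A',\id,0)$.

Let $(\cE_1,\phi_1,F_1)$ be a normalised $(A,B)$-cycle and $(\cE_2,\phi_2,F_2)$ a normalised $(B,C)$-cycle. Let $(\cE,\phi,F)$ be a Kasparov product, with $\cE=\cE_1\ot_B\cE_2$. Since $\cE_1=[\phi_1(A)\cE_1]$, the connection and positivity conditions survive the perturbation of Lemma \ref{flat}. So we may assume that this cycle is normalised.

Consider the nondegenerate equivariant morphism
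$$\rho:\cK(\cE_1\oplus B)\to M(\cK(\cE\oplus\cE_2)),\qquad T\mapsto T\ot_B1.$$
The algebra $\cK(\cE\oplus\cE_2)$ is an invariant corner of $\cK(\cE\oplus\cE_2\oplus C)$, and its transport is $\cK(\cE'\oplus\cE_2')$. The transported morphism $\rho'$ is nondegenerate, respects the diagonal projections, and restricts to $\phi_2'$ on $B'$. Consequently $\xi\ot\eta\mapsto\rho'(\xi)\eta$ is an equivariant unitary $\cE_1'\ot_{B'}\cE_2'\to\cE'$. It identifies $\phi_1'\ot1$ with $\phi'$, and $F_1'\ot1$ with $\rho(F_1)'$.

The compatibility of the gradings and the connection condition read
$$\varepsilon\rho(\xi)=\rho(\varepsilon_1\xi)\varepsilon_2,\qquad F\rho(\xi)-\rho(\varepsilon_1\xi)F_2\in\cK(\cE_2,\cE)\qquad(\xi\in\cE_1).$$
By (\ref{rule}), both pass to the primed objects.

Finally let $T=(F_1\ot1)F+F(F_1\ot1)$, which is self-adjoint and invariant. Since $F$ is a connection and $[F_1,\phi_1(A)]\subset\cK(\cE_1)$, the operator $T$ commutes with $\phi(A)$ modulo $\cK(\cE)$. The positivity condition is therefore equivalent to $T_-\phi(A)\subset\cK(\cE)$, where $T_-$ is the negative part of $T$. We have $(T_-)'=(T')_-$, so by (\ref{rule}) this condition passes to the primed objects too.
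\end{proof}

We can now prove the main result. No regularity is assumed in parts a) and b).

\begin{theorem}\label{thB}
Let $G_1$ and $G_2$ be monoidally equivalent locally compact quantum groups.
\begin{enumerate}
\item Induction of based algebras defines an equivalence of additive categories
$$KK^{G_1}_{\rm d}\longrightarrow KK^{G_2}_{\rm d}.$$
\item For separable weak $G_1$-algebras $A$ and $B$, there are group isomorphisms
$$KK^{G_1}(\D A,\D B)\longrightarrow KK^{G_2}(\D\Ind A,\D\Ind B)$$
which preserve units and Kasparov products.
\item If both groups are regular, b) gives an equivalence $KK^{G_1}\simeq KK^{G_2}$ acting by $\Ind$ on objects, as in \cite{BC}.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $\mathcal B_j\subset KK^{G_j}$ be the full subcategory of $1$-based algebras. By Theorem \ref{thA}, Corollary \ref{ext} and Propositions \ref{cycles} and \ref{products}, induction is an equivalence $\mathcal B_1\to\mathcal B_2$.

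By Propositions \ref{DA} and \ref{TT}, each $B\in\mathcal B_j$ is stably isomorphic to the dual action $\D B=(B\rtimes G_j)\rtimes\widehat{G_j}$. Conversely, a dual action is $j$-based, so by Proposition \ref{TT} it is stably isomorphic to a $1$-based algebra. Thus $\mathcal B_j\to KK^{G_j}_{\rm d}$ is an equivalence.

b) The algebras $\D A$ and $\D B$ belong to $\mathcal B_1$. Apply a), and conjugate by the $KK^{G_2}$-equivalences given by Theorem \ref{IndD}.

c) For a regular group, weak actions are continuous, and $\D A=A\ot\cK(H)$ is equivariantly Morita equivalent to $A$ \cite[\S7]{BS2}.
\end{proof}

\section{The role of regularity}

\subsection{A characterisation of regularity}

An equivariant Hilbert space is an equivariant Hilbert $\C$-module $\cE$. Its coaction has the form $\delta(v)=\cU(v\ot1)$, where $\cU$ is a unitary with $(\id\ot\delta)(\cU)=\cU_{12}\cU_{13}$.

\begin{lemma}\label{crit}
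Suppose that a nonzero equivariant Hilbert space $\cE$ carries a nondegenerate equivariant representation $\theta$ of $S$. Then $G$ is regular.
\end{lemma}

\begin{proof}
By (\ref{mod}), the operators $(1\ot\zeta^*)\cU(v\ot1):H\to\cE$ are compact, for $\zeta\in H$ and $v\in\cE$.

Put $X=(\theta\ot\id)(W)$. Equivariance of $\theta$ gives $\cU_{12}X_{13}\cU_{12}^*=X_{13}W_{23}$. We also have $\cU_{12}\cU_{13}=W_{23}^*\cU_{13}W_{23}$. Hence
$$X_{13}^*\,\cU_{12}\,X_{13}=W_{23}\,\cU_{12}=\cU_{13}W_{23}\,\cU_{13}^*.$$
So $W_{23}=Z_{13}^*\,\cU_{12}\,Z_{13}$, where $Z=X\cU$.

Fix $v\neq0$ in $\cE$, and let $\xi,\zeta\in H$. Approximate $Z(v\ot\xi)$ by sums of elementary tensors. This shows that
$$(1\ot\zeta^*\ot1)W_{23}(v\ot1\ot\xi)=v\ot\big((\zeta^*\ot1)W(1\ot\xi)\big)$$
is a norm limit of compact operators. Therefore $\cC(W)\subset\cK(H)$.
\end{proof}

\begin{theorem}\label{thC}
For a locally compact quantum group $G$, the following are equivalent:
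\begin{enumerate}
\item $G$ is regular;
\item $KK^G_{\rm d}=KK^G$;
\item the trivial $G$-algebra $\C$ belongs to $KK^G_{\rm d}$.
\end{enumerate}
If $G$ is not regular, then $KK^G(A,\C)=0$ for every $A$ in $KK^G_{\rm d}$.
\end{theorem}

\begin{proof}
The implication a) $\Rightarrow$ b) is Takesaki--Takai duality \cite{BS2}, and b) $\Rightarrow$ c) is clear.

Suppose that $G$ is not regular, and let $A$ be a dual action. The Hilbert space of an essential $(A,\C)$-cycle carries a nondegenerate equivariant representation of $S$. By Lemma \ref{crit} it is zero. So $KK^G(A,\C)=0$. On the other hand $KK^G(\C,\C)$ maps onto $KK(\C,\C)=\Z$. Hence c) fails.
\end{proof}

\begin{corollary}\label{corC}
Suppose that $G_1$ is regular. Then $A\mapsto\Ind\D A$ extends to a fully faithful functor $KK^{G_1}\to KK^{G_2}$, with essential image $KK^{G_2}_{\rm d}$. The following are equivalent:
\begin{enumerate}
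\item $G_2$ is regular;
\item this functor is an equivalence;
\item $\Ind A$ is a $G_2$-algebra for every $G_1$-algebra $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{thA}, \ref{thB} and \ref{thC}, only c) $\Rightarrow$ a) needs an argument. Take the system $N_j=B(H_{2j}\oplus\C)$ with
$$\delta_j^k(x)=(V_{kj}^2\oplus1)(x\ot1)(V_{kj}^2\oplus1)^*.$$
Since $G_1$ is regular, $A=\cK(H_{21}\oplus\C)$ is a $G_1$-algebra \cite[Appendix]{BS2}. The algebra $\Ind A$ contains the corner $P_2H_{21}=[E_{21}^2H_{21}]=H_{22}$. If $\Ind A$ is a $G_2$-algebra, then $H_{22}$, with the coaction given by $V_{22}^2$, satisfies (\ref{mod}). Lemma \ref{crit} applies to the identity representation of $S_{22}$.
\end{proof}

\subsection{Inequivalent Kasparov categories}

Corollary \ref{corC} concerns one particular functor. In the following example no functor can be an equivalence.

\begin{theorem}\label{thD}
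The group $G_1=SU(2,1)\times SU(2,1)$ is monoidally equivalent to a locally compact quantum group $G_2$ such that:
\begin{enumerate}
\item the ring $KK^{G_2}(\C,\C)$ is $\Z$;
\item no object of $KK^{G_1}$ has endomorphism ring isomorphic to $\Z$.
\end{enumerate}
In particular, the categories $KK^{G_1}$ and $KK^{G_2}$ are not equivalent.
\end{theorem}

We first construct $G_2$. Let $\Gamma=\R^*\ltimes\R$ be the $ax+b$ group. The inclusions
$$\Gamma\subset PGL_2(\R)\simeq SO(2,1)\subset SU(2,1),$$
followed by the diagonal map, make it a closed subgroup of $G_1$. Let $\sigma$ be the irreducible representation of $\Gamma$ on $L^2(\R)$ given by
$$(\sigma_{(a,b)}f)(x)=e^{ibx}|a|^{1/2}f(ax).$$
It is classical that a unitary representation of $\Gamma$ without nonzero translation invariant vectors is a multiple of $\sigma$. In particular, the group von Neumann algebra $W^*(\Gamma)$ is a type I factor. Put
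$$\mathcal N=\{x\in L^\infty(G_1,B(L^2(\R)))\mid x(hg)=\sigma_hx(g)\sigma_h^*\ \hbox{ for }h\in\Gamma\}.$$
The group $G_1$ acts on $\mathcal N$ by right translations $\alpha_g$.

\begin{lemma}\label{galois}
The action $\alpha$ is ergodic and integrable, and $\mathcal N\rtimes G_1$ is a type I factor.
\end{lemma}

\begin{proof}
Ergodicity follows from the irreducibility of $\sigma$. By the description of crossed products of induced actions \cite[\S X.4]{Ta},
$$\mathcal N\rtimes G_1\simeq B(L^2(\R))\vot W^*(\Gamma)\vot B(L^2(\Gamma\backslash G_1)),$$
which is a type I factor.

Let $0\neq\xi\in C_c(\R^*)$ and $y=\xi\xi^*$. By Plancherel's formula, $\int_\Gamma\sigma_hy\sigma_h^*\,dh$ is bounded, where $dh$ is a left Haar measure. For $0\neq f\in C_c(G_1)_+$, put
$$x(g)=\int_\Gamma f(h^{-1}g)\,\sigma_hy\sigma_h^*\,dh.$$
Then $x$ is a nonzero positive element of $\mathcal N$, and $\int_{G_1}\alpha_g(x)\,dg=\|f\|_1\int_\Gamma\sigma_hy\sigma_h^*\,dh$ is bounded. The support of the cone of integrable elements is thus a nonzero invariant projection. By ergodicity it is $1$.
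\end{proof}

So $\mathcal N$ is a right Galois object for $G_1$. By De Commer's theorem (\cite{DC1,DC2}, recalled in \cite[\S2.4]{BC}), there is a colinking groupoid between $G_1$ and a quantum group $G_2$ with $(M_{21},\delta_{21}^1)=(\mathcal N,\alpha)$. The group $G_2$ is second countable since $\mathcal N$ has separable predual.

\begin{lemma}\label{axb}
Let $u$ be a unitary representation of $\Gamma$ on $\cF$, and let $\cE$ be a Hilbert space. Let $w:\cF\ot L^2(\R)\to\cE\ot L^2(\R)$ be an isometry intertwining $u\ot\sigma$ and $1\ot\sigma$. Suppose that $(1\ot\zeta^*)w(\xi\ot1)$ is compact for all $\xi\in\cF$ and $\zeta\in L^2(\R)$. Then $u$ is trivial on the translations.
\end{lemma}

\begin{proof}
Otherwise $u$ contains $\sigma$, and after restricting $w$ we may assume $u=\sigma$. The formula
$$(w_0\Phi)(t,z)=|z|^{1/2}\,\Phi(z(1-t),zt)$$
defines a unitary of $L^2(\R^2)$ intertwining $\sigma\ot\sigma$ and $1\ot\sigma$. By Schur's lemma, $w=(v\ot1)w_0$ for an isometry $v$. So $T=(1\ot\zeta^*)w_0(\xi\ot1)$ is compact for all $\xi$ and $\zeta$.

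Take $\zeta=1_{[-1,1]}$, $\xi=1_{[-2,2]}$ and $f_n=\sqrt n\,1_{[-1/n,1/n]}$. For $|t|\leqslant1/n$,
$$(Tf_n)(t)=\int_{-1}^1|z|^{1/2}\xi(z(1-t))f_n(zt)\,dz=\tfrac43\sqrt n.$$
Hence $\|Tf_n\|^2\geqslant32/9$. But $f_n\to0$ weakly, so $T$ is not compact.
\end{proof}

\begin{proposition}\label{triv}
Every $G_2$-equivariant Hilbert space $\cE$ has trivial coaction.
\end{proposition}

\begin{proof}
We work in the system $N_k=B(\cE\oplus\C)\vot M_{2k}$. It contains $\delta(\cE)=\cU(\cE\ot1)\subset N_2$, and $P_2\delta(\cE)=\delta(\cE)$. Put $\cF=P_1\delta(\cE)\subset N_1$. This is the closed span of the elements
$$\xi=(\id\ot\id\ot\omega)(\id\ot\delta_{22}^1)\big(\cU(v\ot1)\big),\qquad v\in\cE.$$

\emph{The space $\cF$ carries a unitary representation of $G_1$.} Coassociativity gives $(\id\ot\delta_{21}^2)(\xi)=\cU_{12}\xi_{13}$ for $\xi\in\cF$. So for $\xi,\eta\in\cF$ we have $\delta_{21}^2(\xi^*\eta)=1\ot\xi^*\eta$, and $\xi^*\eta$ is a scalar by ergodicity. Thus $\cF$ is a Hilbert space for the operator norm.

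The equality $\cF=P_1\cF$ says that $\cF$ is spanned by the averages $\int f(g)\alpha_g(\xi)\,dg$, with $f\in L^1(G_1)$ and $\xi\in\cF$. So $u_g=\alpha_g|_\cF$ is a continuous unitary representation. Moreover each $\xi\in\cF$ is represented by a norm continuous function on $G_1$. The same holds for the elements of $S_{21}$, since $P_1S_{21}=S_{21}$. We may therefore evaluate all these elements at $e\in G_1$, and evaluation preserves products and adjoints.

Define an isometry
$$w:\cF\ot L^2(\R)\to\cE\ot L^2(\R),\qquad w(\xi\ot f)=\xi(e)f.$$
For $h\in\Gamma$ we have $(u_h\xi)(e)=\xi(h)=(1\ot\sigma_h)\xi(e)\sigma_h^*$. So $w$ intertwines $u|_\Gamma\ot\sigma$ and $1\ot\sigma$.

\emph{The operators $(1\ot\zeta^*)\xi(e)$ are compact.} By (\ref{canc}), $S_{21}\ot S_{12}=[(S_{21}\ot1)\delta_{22}^1(S_{22})]$. Together with (\ref{mod}) this gives $(1\ot S_{21})\cF\subset\cE\ot S_{21}$. Evaluating at $e$, we see that $(1\ot s(e))\xi(e)$ lies in $\cE\ot B(L^2(\R))$ for $s\in S_{21}$. So $(1\ot\zeta^*s(e))\xi(e)$ is a limit of finite rank operators. The subspace $[S_{21}(e)L^2(\R)]$ is nonzero and $\sigma$-invariant, hence it is all of $L^2(\R)$. The claim follows.

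\emph{Conclusion.} By Lemma \ref{axb}, the kernel of $u$ contains the translations of $\Gamma$. Its Lie algebra is then an ideal of $\mathfrak{su}(2,1)\oplus\mathfrak{su}(2,1)$ containing a nonzero diagonal element. So it is the whole Lie algebra, and $u$ is trivial because $G_1$ is connected.

By ergodicity of $\alpha$, we get $\cF\subset\cE\ot1$. Hence $\delta(\cE)=P_2\cF\subset\cE\ot1$. If $\delta(v)=v'\ot1$, coassociativity gives $\delta(v')=v'\ot1$, so $v'=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
By Proposition \ref{triv}, the ring homomorphism $\Z=KK(\C,\C)\to KK^{G_2}(\C,\C)$ given by trivial coactions is onto. Forgetting the coaction is a left inverse. This proves a).

Let $K\simeq U(2)\times U(2)$ be a maximal compact subgroup of $G_1$. By Kasparov \cite[\S5]{Ka}, restriction maps $\gamma\cdot KK^{G_1}(X,X)$ isomorphically onto $KK^K(X,X)$, where $\gamma$ is Kasparov's idempotent. The group $G_1$ has the Haagerup property, so $\gamma=1$ by \cite{HK} (for $SU(n,1)$ this goes back to \cite{JK}). Thus the rings $KK^{G_1}(X,X)$ and $KK^K(X,X)$ are isomorphic, and b) follows from Proposition \ref{app}.

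An equivalence between additive categories is additive, so it preserves endomorphism rings.
\end{proof}

\begin{remark}
When neither group is regular, Theorems \ref{thA} and \ref{thB} apply, but we do not determine for which colinking groupoids induction preserves the class of all continuous actions. It does so for the trivial Galois object, so any criterion must involve the groupoid and not only the two groups.
\end{remark}

\section{Appendix}

Here $KK^K_*$ is $\Z/2$-graded, and Kasparov products are written as compositions. The signs denoted by $\pm$ play no role.

\begin{proposition}\label{app}
Let $K=U(2)\times U(2)$. There is no separable $K$-algebra $X$ such that the ring $KK^K_0(X,X)$ is isomorphic to $\Z$.
\end{proposition}

\begin{proof}
Suppose that $X$ is one, and put $\Lambda=KK^K_*(X,X)$. Let $\lambda_j:\T\to K$ be the inclusion of the centre of the $j$-th factor. Let $\psi_i:K\to\T$ be the square of the determinant of the $i$-th factor. Then $\psi_i\lambda_j(z)=z^{4\delta_{ij}}$. A character of $K$ acts on $X$ by a unit of $\Lambda_0=\Z$, so $\psi_i$ acts by $1$.

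\emph{Two odd elements.} Let $d\in KK_1(C(\T),\C)$ be the fundamental class. For a $K$-algebra $Y$, define
$$\mu_Y^j:Y\to Y\ot C(\T),\qquad\mu_Y^j(y)(z)=\lambda_j(z)\cdot y.$$
This map is equivariant for the trivial action on $C(\T)$. Put
$$\epsilon_Y^j=(1\ot d)\circ[\mu_Y^j]\in KK_1^K(Y,Y).$$
These classes commute with all even morphisms of $KK^K$. Indeed, let $(\cE,\phi,F)$ be a $(Y',Y)$-cycle with $F$ invariant. The map $\xi\ot y\mapsto(z\mapsto(\lambda_j(z)\xi)y(z))$ identifies the push-forward of the cycle by $\mu_Y^j$ with the pull-back of $(\cE\ot C(\T),\phi\ot1,F\ot1)$ by $\mu_{Y'}^j$.

The class of the diagonal in $K_1(\T^2)$ is the sum of the classes of the two coordinate circles. Therefore
\begin{equation}\label{leib}
\epsilon^j_{Y\ot Y'}=\epsilon^j_Y\ot1+1\ot\epsilon^j_{Y'}.
\end{equation}

\emph{Two odd derivations.} Fix $i$, and let $C=C(\T)$ with $K$ acting by rotations through $\psi_i$. Consider the extension of $C$ by $C_0$ of the open unit disc. Equivariant Bott periodicity turns it into an exact triangle. Its maps are $1-\psi_i^{\pm1}:\C\to\C$, the unit $u:\C\to C$, and an odd boundary class $\partial:C\to\C$. Tensor the triangle with $X$, keeping the letters $u$ and $\partial$. The first map becomes zero, so the triangle splits. We obtain an even $r:X\ot C\to X$ and an odd $s:X\to X\ot C$ with
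$$ru=1,\qquad\partial s=1,\qquad rs=0,\qquad ur+s\partial=1.$$
Define an odd additive map $h_i:\Lambda\to\Lambda$ by $h_i(f)=r(f\ot1)s$. Then $h_i(1)=0$. For homogeneous $f$ and $g$, insert $ur+s\partial$ between $f\ot1$ and $g\ot1$. This gives
\begin{equation}\label{der}
h_i(fg)=\pm f\,h_i(g)\pm h_i(f)\,g.
\end{equation}

\emph{Their pairing.} The classes $\epsilon_C^j$ and $u\partial$ of $KK_1^K(C,C)$ are pulled back along $\psi_i$ from $KK_1^\T(C(\T),C(\T))$. By Frobenius reciprocity, evaluation at $1$ identifies this last group with $KK_1(C(\T),\C)=\Z d$. The two classes correspond to $\pm4\delta_{ij}d$ and $\pm d$. So $\epsilon_C^j=\pm4\delta_{ij}\,u\partial$. By naturality, $r\,\epsilon^j_{X\ot C}\,s=\epsilon_X^j\,rs=0$. With (\ref{leib}) we obtain
$$h_i(\epsilon_X^j)=-r(1\ot\epsilon_C^j)s=\pm4\delta_{ij}.$$

The product $\epsilon_X^1\epsilon_X^2$ lies in $\Lambda_0=\Z\cdot1$, so $h_1$ kills it. By (\ref{der}) this means $4\epsilon_X^2=0$. Applying $h_2$ gives $16=0$ in $\Lambda_0=\Z$, which is absurd.
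\end{proof}

\end{document}
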